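\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}

\title{A short proof of the parabolic freeness conjecture\\ for complex reflection groups of rank $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The parabolic freeness conjecture predicts that the generic Hecke algebra of a complex reflection group is free over each of its parabolic Hecke subalgebras. Chavli and Chlouveraki established it for ten exceptional groups of rank $2$, case by case and with the help of a computer. We deduce it for all groups of rank $2$ from the BMR freeness theorem, by differentiating the Hecke relation and applying Swan's theorem on projective modules. The argument applies to minimal parabolic subgroups in any rank. We also include a proof of their companion theorem on the parabolic trace conjecture.
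\end{abstract}

\maketitle

\section{Introduction}

In a real reflection group, every coset of a standard parabolic subgroup has a unique element of minimal length. These elements provide a basis of the Iwahori--Hecke algebra over the corresponding parabolic subalgebra, which is the starting point for the study of induction and restriction.

A complex reflection group $W$ also has parabolic subgroups, and Brou\'e, Malle and Rouquier \cite{BMR} attached to it a generic Hecke algebra $\cH(W)$ over a Laurent polynomial ring $R$. They conjectured that $\cH(W)$ is $R$-free of rank $|W|$, and Brou\'e, Malle and Michel \cite{BMM} conjectured that it has a canonical symmetrising trace. The first statement has been a theorem for several years, and a proof of the second for all groups is given in the recent preprint \cite{CCPP}. Each has a relative version, which concerns the subalgebra $\cH_I(W)$ attached to a parabolic subgroup $W_I$.

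\medskip\noindent
\textbf{The parabolic freeness conjecture} \cite[Conjecture 2.1]{MR} \emph{Both as a left and as a right module over $\cH_I(W)$, the algebra $\cH(W)$ is free of rank $|W|/|W_I|$.}

\medskip\noindent
\textbf{The parabolic trace conjecture} \cite[2.1]{BMM} \emph{The canonical symmetrising traces of $\cH(W)$ and $\cH_I(W)$ agree on $\cH_I(W)$.}
\medskip

Chavli and Chlouveraki \cite[Theorem 1.1]{ChCh} proved the first conjecture for
\[
G_4,\ G_5,\ G_6,\ G_7,\ G_8,\ G_{12},\ G_{13},\ G_{14},\ G_{16},\ G_{22}.
\]
Their proof exhibits a suitable basis for each group and each class of parabolic subgroups. Some of these bases come from earlier work. Others are found by experiment with the Etingof--Rains surjection, and are certified by computing a $|W|\times|W|$ determinant from machine-generated multiplication tables. According to the account in \cite[\S 2.3]{CCPP}, the groups $G_9$, $G_{11}$ and $G_{15}$ have since been added. In this paper we prove the following.

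\begin{thm}\label{main}
The parabolic freeness conjecture is true for every complex reflection group of rank $2$, and in particular for $G_4,G_5,\ldots,G_{22}$.
\end{thm}

This includes $G_{10}$ and $G_{17},\ldots,G_{21}$, which are not among the settled groups listed in \cite[\S 2.3]{CCPP}. The idea is to take as parameters the coefficients of the Hecke relation
\[
s^e+a_{e-1}s^{e-1}+\cdots+a_1s+a_0=0,
\]
rather than its roots. Differentiating the relation with respect to $a_0$ shows that the Hecke algebra is projective over the subalgebra generated by $s$. Solving the relation for $a_1$ shows that this subalgebra is a ring of polynomials and Laurent polynomials over $\Z$, so that its finitely generated projective modules are free. The only fact about Hecke algebras that we use is the statement of the BMR freeness theorem, which predates \cite{ChCh} and is used there too.

The individual tools are known. The coefficients are commonly used as parameters, for instance in \cite{Mar43,MarNew,CCPP}. Swan's theorem has been used in connection with freeness over the ring of parameters by Marin \cite{Mar43} and Etingof \cite{Et}. Differentiation is a standard device for Eisenbud's matrix factorisations \cite{Eis}; see \cite[\S 2.3]{Mur}. What we add is their application to parabolic subalgebras.

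For completeness, we also prove the second result of Chavli and Chlouveraki \cite[Theorem 1.2]{ChCh}.

\begin{thm}\label{trace}
The parabolic trace conjecture is true for $G_4$, $G_5$, $G_6$, $G_7$, $G_8$, $G_{12}$, $G_{13}$ and $G_{22}$.
\end{thm}

Their proof of this theorem is already short. We follow it, apart from a more direct treatment of cyclic groups. The new argument is the proof of Theorem \ref{main} in \S\ref{sec-free}, which does not involve traces.

\section{Hecke algebras and their parabolic subalgebras}

\subsection{Reflection groups and braid groups}\label{sec-braid}
Let $W\subset \mathrm{GL}(V)$ be a complex reflection group and let $\mathcal{A}$ be the set of its reflecting hyperplanes. The pointwise stabiliser $W_H$ of $H\in\mathcal{A}$ is cyclic. Its order $e_\cC\geq 2$ depends only on the orbit $\cC\in\mathcal{A}/W$ of $H$.

The \emph{braid group} $B(W)$ is the fundamental group of $(V\setminus\bigcup_{H\in\mathcal{A}}H)/W$. It is generated by the \emph{braided reflections}, which are the generators of the monodromy around the hyperplanes. Those attached to one orbit $\cC$ form a conjugacy class, and these classes give a basis of the abelianisation of $B(W)$ \cite[\S 2]{BMR}. Hence a generating set of braided reflections meets each of these classes. We write $\boldsymbol{\pi}\in B(W)$ for the class of the loop $t\mapsto x\exp(2\pi i t)$, where $x$ is the basepoint.

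\subsection{Hecke algebras}
Let $R:=\Z[u_{\cC,j}^{\pm1}\mid \cC\in\mathcal{A}/W,\ 1\leq j\leq e_\cC]$, and set
\begin{equation}\label{fC}
f_\cC(X):=\prod_{j=1}^{e_\cC}(X-u_{\cC,j})=\sum_{j=0}^{e_\cC}a_{\cC,j}X^j .
\end{equation}
Thus $a_{\cC,e_\cC}=1$ and $a_{\cC,0}\in R^\times$. The \emph{generic Hecke algebra} $\cH(W)$ is the quotient of $R[B(W)]$ by the relations $f_\cC(s)=0$, for every orbit $\cC$ and every braided reflection $s$ attached to $\cC$. We use the same letter for a braid and for its image in $\cH(W)$.

\subsection{Parabolic subalgebras}\label{sec-par}
A \emph{parabolic subgroup} of $W$ is the pointwise stabiliser $W_I$ of a subspace $I\subset V$. There is an embedding $B(W_I)\hookrightarrow B(W)$, defined up to conjugation, which preserves braided reflections \cite[\S 2.D]{BMR}. It induces a morphism to $\cH(W)$ from the Hecke algebra of $W_I$, taken over $R$ with the parameters inherited from $W$. The image is the \emph{parabolic Hecke subalgebra} $\cH_I(W)$.

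If $H\in\mathcal{A}$, then $B(W_H)$ is infinite cyclic, and $\cH_H(W)=R[s]$ for a braided reflection $s$ attached to $H$. If $W$ has rank $2$, that is, $\dim V=2$, then its only parabolic subgroups are $\{1\}$, the groups $W_H$ and $W$. The corresponding subalgebras are $R$, the algebras $R[s]$ and $\cH(W)$.

\section{Freeness and traces for Hecke algebras}

In this section we state the earlier results on $\cH(W)$ that we need.

\subsection{Freeness}

\begin{thm}[BMR freeness]\label{BMR}
The $R$-module $\cH(W)$ is free of rank $|W|$.
\end{thm}

For the ten groups treated in \cite{ChCh}, this is due to Chavli \cite{Ch16,Ch18} and to Marin and Pfeiffer \cite{MaPf}. For the other non-real groups, see \cite{ArKo,BM,Ar,Mar41,Mar43,MaPf,MarNew,Tsu}.

\subsection{Canonical traces}\label{sec-can}
An $R$-linear form $\tau$ on $\cH(W)$ is a \emph{canonical symmetrising trace} if:
\begin{enumerate}
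\item the bilinear form $(h,h')\mapsto\tau(hh')$ is symmetric and has invertible determinant;
\item the specialisation $u_{\cC,j}\mapsto\exp(2\pi i j/e_\cC)$ turns $\tau$ into the form $w\mapsto\delta_{1w}$ on the group algebra;
\item $\tau(b^{-1})^*=\tau(b\boldsymbol{\pi})/\tau(\boldsymbol{\pi})$ for all $b\in B(W)$, where $*$ is the automorphism of $R$ inverting every $u_{\cC,j}$.
\end{enumerate}
There is at most one such form \cite[2.1]{BMM}. The canonical trace of $\cH_I(W)$ is obtained from that of $\cH(W_I)$ by extension of scalars.

For the groups of Theorem \ref{trace}, the canonical trace was constructed in \cite{BCCK} (for $G_4,\ldots,G_8$), \cite{BCC} (for $G_{13}$) and \cite{MM10} (for $G_{12}$ and $G_{22}$). In each case it is given by $\tau(b)=\delta_{1b}$ on an explicit basis $\cB(W)$, which contains $1$ and consists of words in the standard generators of $B(W)$. These generators are braided reflections. We need only the following entries of the published bases.
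\begin{enumerate}
\item[(a)] If $W\neq G_7$, then each standard generator is conjugate to a standard generator $s$ for which $1,s,\ldots,s^{e-1}$ are distinct elements of $\cB(W)$. Here $e$ is the order of the image of $s$ in $W$.
\item[(b)] If $W=G_7$, the generators $s_1,s_2,s_3$ have images of orders $2,3,3$. With $z=s_1s_2s_3$, the words $z^ks_3^is_2^j$, for $0\leq k\leq1$ and $0\leq i,j\leq 2$, are distinct elements of $\cB(G_7)$.
\end{enumerate}

\section{Traces and freeness for parabolic Hecke subalgebras}

From now on, $s$ is a braided reflection attached to a hyperplane $H$ in the orbit $\cC$. We abbreviate $e_\cC$, $f_\cC$, $u_{\cC,j}$ and $a_{\cC,j}$ to $e$, $f$, $u_j$ and $a_j$.

\subsection{The parabolic trace conjecture}

\begin{lem}\label{cyclic}
If $W=W_H$, then the form given by $\tau(s^j)=\delta_{0j}$ for $0\leq j<e$ is the canonical symmetrising trace.
\end{lem}

\begin{proof}
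Here $\cH(W)=R[X]/(f)$ is commutative and $\boldsymbol{\pi}=s^e$. Both $(s^i)_{0\leq i<e}$ and $(s^{-j})_{0\leq j<e}$ are bases, and the matrix $(\tau(s^{i-j}))$ is unitriangular. This gives (1), and (2) is clear.

We have $\tau(s^e)=-a_0$. Since $\prod_j(s^{-1}-u_j^{-1})=0$ and $f(s)=0$, the two sequences
\[
k\mapsto\tau(s^{-k})^*\qquad\text{and}\qquad k\mapsto\tau(s^{k+e})/\tau(s^e)\qquad(k\in\Z)
\]
satisfy the recurrence $\sum_{j=0}^e a_jx_{k+j}=0$, whose extreme coefficients are units. Both take the values $0,\ldots,0,1$ at $k=1-e,\ldots,0$. They are therefore equal, which is (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
The case $W_I=W$ is a tautology, and the case $W_I=\{1\}$ says that $\tau(1)=1$. By \S\ref{sec-par} and Lemma \ref{cyclic}, it remains to show that $\tau(s^j)=0$ for $0<j<e$. As $\tau$ is invariant under conjugation, \S\ref{sec-braid} allows us to check this for one standard generator in each class. By (a) and (b), it holds by the definition of $\tau$, except for the generator $s_1$ of $B(G_7)$, for which $e=2$. By the Hecke relations, $s_1=zs_3^{-1}s_2^{-1}$ is a linear combination of the elements $zs_3^is_2^j$ with $0\leq i,j\leq2$. Hence $\tau(s_1)=0$ by (b).
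\end{proof}

\subsection{The parabolic freeness conjecture}\label{sec-free}
We will use the following form of the Quillen--Suslin theorem, due to Swan \cite{Sw} (see also \cite[Chapter V, \S4]{Lam}).

\begin{thm}[Swan]\label{swan}
Finitely generated projective modules over $\Z[x_1^{\pm1},\ldots,x_p^{\pm1},y_1,\ldots,y_q]$ are free.
\end{thm}

Up to sign, the coefficients in \eqref{fC} are elementary symmetric polynomials. Hence the $a_{\mathcal{D},j}$, for $\mathcal{D}\in\mathcal{A}/W$ and $0\leq j<e_{\mathcal{D}}$, are algebraically independent, and $\Z[u_{\mathcal{D},j}]$ is a free module of finite rank over $\Z[a_{\mathcal{D},j}]$ \cite[Chapter IV, \S6, Theorem 1]{Bou}. Inverting the $a_{\mathcal{D},0}$, we see that $R$ is free, of some finite rank $N\geq1$, over its subring
\[
R_0:=\Z[a_{\mathcal{D},0}^{\pm1},\,a_{\mathcal{D},1},\ldots,a_{\mathcal{D},e_{\mathcal{D}}-1}\mid \mathcal{D}\in\mathcal{A}/W].
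\]
We set $A_0:=R_0[X]/(f)$.

\begin{lem}\label{proj}
An $A_0$-module $M$ that is free of finite rank over $R_0$ is projective over $A_0$.
\end{lem}

\begin{proof}
Identify $M$ with $R_0^n$, let $S$ be the matrix by which $X$ acts, and set $P:=XI_n-S$. As for any endomorphism, $M$ is the cokernel of $P$ on $R_0[X]^n$. Since $f$ annihilates $M$, we also have $M\cong A_0^n/PA_0^n$.

Since $f(S)=0$, we can factorise
\[
f(X)I_n=f(XI_n)-f(S)=PQ=QP,
\]
where $Q$ is a polynomial in $X$ and $S$. Apply the derivation $\partial=\partial/\partial a_0$ of $R_0[X]$ to each entry. As $\partial f=1$, we get
\[
I_n=(\partial P)Q+P(\partial Q).
\]
Multiplying on the right by $P$ and reducing modulo $f$ yields $P=P(\partial Q)P$ over $A_0$. So $E:=P(\partial Q)$ is an idempotent endomorphism of $A_0^n$ with the same image as $P$. Thus $M\cong A_0^n/EA_0^n\cong\ker E$, which is a direct summand of $A_0^n$.
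\end{proof}

\begin{lem}\label{free}
Every finitely generated projective $A_0$-module is free.
\end{lem}

\begin{proof}
Since $e\geq2$, the coefficient $a_1$ is one of the indeterminates that are not inverted in $R_0$. Write $R_0=\Lambda[a_1]$, where $\Lambda$ is generated by the other indeterminates and the $a_{\mathcal{D},0}^{-1}$. As $a_0$ is a unit, $X$ is invertible modulo $f$. So $A_0$ is the quotient of $\Lambda[X^{\pm1}][a_1]$ by the relation $f=0$, which reads
\[
a_1=-\sum_{j\neq1}a_jX^{j-1}.
\]
Hence $A_0\cong\Lambda[X^{\pm1}]$, and Theorem \ref{swan} applies.
\end{proof}

\begin{thm}\label{minimal}
Let $W$ be a complex reflection group of any rank, and let $H$ be a reflecting hyperplane. Then $\cH(W)$ is free of rank $|W|/|W_H|$ as a left and as a right $\cH_H(W)$-module.
\end{thm}

\begin{proof}
The Hecke relations have their coefficients in $R_0$, so they define a quotient $\cH_0$ of $R_0[B(W)]$, and
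\[
\cH(W)=R\otimes_{R_0}\cH_0.
\]
Write $\cH_H(W)=R[s]$, and let $X$ act on $\cH_0$ and on $\cH(W)$ as left multiplication by $s$. Both become $A_0$-modules, and the choice of an $R_0$-basis of $R$ gives an isomorphism of $A_0$-modules $\cH(W)\cong\cH_0^{\oplus N}$.

By Theorem \ref{BMR}, $\cH(W)$ is free of rank $N|W|$ over $R_0$. By Lemma \ref{proj}, it is a finitely generated projective $A_0$-module, and hence so is its direct summand $\cH_0$. By Lemma \ref{free}, $\cH_0\cong A_0^r$ for some $r$. Extending scalars to $R$, we obtain an isomorphism of $R[X]$-modules
\[
\cH(W)\cong\bigl(R[X]/(f)\bigr)^r.
\]
Comparing ranks over $R$ gives $r=|W|/e=|W|/|W_H|$. In particular, $R[X]/(f)$ acts faithfully, so $X\mapsto s$ identifies it with $\cH_H(W)$. This proves the statement for left modules. For right modules, let $X$ act as right multiplication by $s$ instead.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
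By \S\ref{sec-par}, the parabolic subgroup is $\{1\}$, some $W_H$, or $W$. The first case is Theorem \ref{BMR}, the second is Theorem \ref{minimal}, and the third is trivial.
\end{proof}

\begin{rem}\rm
The passage to $R_0$ is essential: over $R$, freeness does not follow even for a module with the correct rank and character. For example, let $X$ act on $R^e$ by $\mathrm{diag}(u_1,\ldots,u_e)$. This module is not free over $R[X]/(f)$, because $X$ acts as the identity once every $u_j$ is specialised to $1$.
\end{rem}

\begin{rem}\rm
Our proof gives the existence of a basis over $\cH_H(W)$, which is what the conjecture asks for. It does not give a basis consisting of braids. For explicit bases of that kind, see \cite{ChCh}.
\end{rem}

\end{document}
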